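\documentclass[journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Eq}{\mathcal E}
\newcommand{\Rat}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rp}{\mathbb R_{\ge0}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\sep}{\mathtt{\$}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\codim}{codim}
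\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\HTP}{HTP}

\title{Undecidability of the Star Height Problem for Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the series recognized by a weighted automaton, and let $\sh_R(S)$ be the least nesting depth of stars in a rational expression for $S$ with coefficients in $R$.  This number is known to be computable over the Boolean semiring and over algebraically closed fields.  We prove that it is not computable over $\Z$ or over $\N$, and that over every field, including $\Q$, its decision problem is polynomial-time equivalent to Hilbert's tenth problem over that field.  From a polynomial system $\Eq$ we construct a series $S$ and an integer $k$ with
\begin{equation*}
 \sh_R(S)\le k\iff\Eq\text{ has a solution in }R
\end{equation*}
for all integrally closed domains $R$ at once.  A rigidity theorem, valid for automata of any size, exhibits the coordinates of a solution as eigenvalues of a subautomaton.  For nonnegative weights, a separate reduction shows that star height at most two is already undecidable on two letters.
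\end{abstract}

\section{Introduction and main result}\label{sec:intro}

The star height of a regular language is the least nesting depth of Kleene stars in an expression for it.  Eggan \cite{Eggan} introduced this measure, related it to the cycle rank of automata, and asked how to determine it.  Hashiguchi \cite{Hashiguchi} found an algorithm, and Kirsten \cite{Kirsten} found one of elementary complexity.  The same question arises for rational series, the behaviors of weighted automata \cite{Schutzenberger}, where the height also depends on the coefficients that an expression may use.

The closest earlier work is that of Reutenauer \cite{Reutenauer} and of Berstel and Reutenauer \cite[Chap.~4]{BR}.  They show that over a field the star height is attained by a minimal automaton, that it can drop under field extension, and that its value over the algebraic closure is computable.  Over $\N$, a series in one letter has height at most two \cite{Soittola,Katayama}, and Bassino \cite{Bassino} characterized height one for a class of such series.  To our knowledge, computability has remained open over $\Q$, $\Z$, and $\N$.  Over the last two, the reduction to minimal automata is not available, so a lower bound must deal with automata of unbounded size.

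Let $\A$ be a finite alphabet and $R$ a commutative semiring.  A series $S=\sum_{w\in\A^*}S(w)w$ is \emph{proper} if its constant term is zero, and then $S^*:=\sum_{j\ge0}S^j$.  Let $\Rat_0(R)$ consist of the polynomials.  Let $\Rat_{k+1}(R)$ be generated under sums and products by $\Rat_k(R)$ and the stars of its proper elements.  Set
\begin{equation}\label{eq:sh}
 \sh_R(S):=\min\{k:S\in\Rat_k(R)\}.
\end{equation}
An \emph{$R$-automaton} $(\lambda,\mu,\gamma)$ on a finite state set $Q$ consists of a row vector $\lambda$, matrices $\mu(a)\in R^{Q\times Q}$ for $a\in\A$, and a column vector $\gamma$.  It recognizes
\begin{equation}\label{eq:automaton}
 S(a_1\cdots a_t)=\lambda\mu(a_1)\cdots\mu(a_t)\gamma.
\end{equation}
A $\Z$-automaton defines a series over every commutative ring $R$.  The problem $\SH(R)$ asks, given a $\Z$-automaton and an integer $k$, whether this series has $\sh_R\le k$.  Hilbert's tenth problem $\HTP(R)$ asks whether a finite system of polynomial equations with integer coefficients has a solution in $R$.

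\begin{theorem}[Weighted star height]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] From a finite system $\Eq$ of polynomial equations with integer coefficients one can compute in polynomial time an integer $k$ and a $\Z$-automaton whose series $S$ satisfies, for every integrally closed domain $R$,
\begin{equation}\label{eq:main}
 \sh_R(S)\le k\iff\Eq\text{ has a solution in }R.
\end{equation}
\item[(ii)] $\SH(\Z)$ is undecidable, even for a fixed alphabet, a fixed number of states, and a fixed $k$.
\item[(iii)] For every field $K$, the problems $\SH(K)$ and $\HTP(K)$ are equivalent under polynomial-time many-one reductions.
\item[(iv)] Fix $k\ge2$ and a semiring $R$ with $\N\subseteq R\subseteq\Rp$.  It is undecidable whether the series of a given $\N$-automaton on two letters has $\sh_R\le k$.
\end{enumerate}
\end{theorem}

By (iii), the problem is NP-complete over each finite field, and over $\mathbb R$ it is complete for the existential theory of the reals.  The main theorem of the recent preprint \cite{OpenAI} states that $\HTP(\Q)$ is undecidable.  Together with (iii), it gives the undecidability of star height over $\Q$.  Theorem~\ref{thm:main} itself does not depend on that preprint.

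Section~\ref{sec:prelim} collects the known facts on cycle rank.  Section~\ref{sec:rigidity} proves the rigidity theorem, and Section~\ref{sec:encoding} applies it to polynomial equations.  Section~\ref{sec:positive} treats nonnegative weights and is independent of the two sections before it.  Section~\ref{sec:main-proof} assembles the four parts of the theorem.

\section{Cycle rank and minimal automata}\label{sec:prelim}

The graph of a family $\mu=(\mu(a))_{a\in\A}$ has vertex set $Q$, with an edge from $p$ to $q$ whenever $\mu(a)_{pq}\ne0$ for some $a$.  Loops count as cycles.  For $C\subseteq Q$, let $\mu_C$ be the family of principal submatrices indexed by $C$.

\begin{definition}[Cycle rank]\label{def:cycle-rank}
An acyclic graph has cycle rank zero.  A strongly connected graph $\Gamma$ that contains a cycle has
\begin{equation*}
 \crk(\Gamma):=1+\min_v\crk(\Gamma-v).
\end{equation*}
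The cycle rank of any other graph is the largest cycle rank of a strong component.  We write $\crk(\mu)$ for the cycle rank of the graph of $\mu$.
\end{definition}

Cycle rank is unchanged by reversing all edges and does not increase on passing to a subgraph.  Deleting one vertex lowers it by at most one.

\begin{proposition}[Eggan correspondence]\label{prop:eggan}
For every commutative semiring $R$, the number $\sh_R(S)$ is the least value of $\crk(\mu)$ over all $R$-automata $(\lambda,\mu,\gamma)$ recognizing $S$.
\end{proposition}

This is the weighted form of Eggan's theorem \cite{Eggan}; see \cite[Chap.~4]{BR}.  Appendix~\ref{app:eggan} gives the argument in the generality used here.

Let $K$ be a field and let $(\lambda,\mu,\gamma)$ be a $K$-automaton.  Matrices act on column vectors.  The subspaces
\begin{equation}\label{eq:W}
\begin{aligned}
 W_2&:=\operatorname{span}\{\mu(w)\gamma:w\in\A^*\},\\
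 W_1&:=\{z\in W_2:\lambda\mu(w)z=0\text{ for all }w\}
\end{aligned}
\end{equation}
are invariant.  By Sch\"utzenberger's reduction theorem \cite{Schutzenberger}, \cite[Chap.~2]{BR}, the automaton induced on $W_2/W_1$ is a minimal automaton for the same series, and any two minimal automata for a series differ by a change of basis.

\begin{proposition}[Berstel--Reutenauer]\label{prop:BR}
If $(\lambda,\nu,\gamma)$ is a minimal automaton with $n$ states for a series $S$ over a field $K$, then
\begin{equation}\label{eq:BR}
 \sh_K(S)=\min_{B\in\mathrm{GL}_n(K)}\crk(B^{-1}\nu B).
\end{equation}
\end{proposition}

This result is from \cite[Chap.~4]{BR}.  We need it only for one direction of Theorem~\ref{thm:main}(iii), and we include a proof in Appendix~\ref{app:minimal}.

\section{Rigidity of automata of small cycle rank}\label{sec:rigidity}

In this section $K$ is a field, $\mu$ is a family of matrices on $K^Q$, and $W_1\subseteq W_2$ are invariant subspaces.  Let $\nu$ be the induced family on $V:=W_2/W_1$, and assume $n:=\dim V\ge4$.  No bound on $|Q|$ is assumed.

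\begin{definition}[Expanding family]\label{def:expanding}
A \emph{transfer pair} is a pair of subspaces $0\ne U\subseteq U'\ne V$ with $\nu(a)U\subseteq U'$ for all $a$.  The family $\nu$ is \emph{expanding} if some letter $a_0$ acts as the identity on $V$ and every transfer pair satisfies
\begin{equation}\label{eq:expanding}
 \dim U'-\dim U\ge n-3.
\end{equation}
\end{definition}

We assume that $\nu$ is expanding for the rest of the section.  For $X\subseteq Q$, let $K^X$ be the coordinate subspace on $X$, let $\overline X$ be the image of $K^X\cap W_2$ in $V$, and put
\begin{equation*}
 d_i(X):=\dim(K^X\cap W_i),\qquad i=1,2.
\end{equation*}
Adding one state to $X$ increases each $d_i(X)$ by zero or one.

A \emph{cut} of order $k$ is a pair $X\subseteq Y\subseteq Q$ with $|Y\setminus X|=k$ and $\mu(a)K^X\subseteq K^Y$ for all $a$.  Its \emph{index} is
\begin{equation}\label{eq:index}
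 \alpha(X,Y):=d_2(X)-d_1(Y).
\end{equation}

\begin{lemma}[Index gap]\label{lem:gap}
Let $(X,Y)$ be a cut of order $k$ whose index satisfies $1\le\alpha\le n-k-1$.  Then $(\overline X,\overline Y)$ is a transfer pair and $k\ge n-3$.  If $k=n-3$, then
\begin{equation}\label{eq:tight}
\begin{gathered}
 \dim\overline X=\alpha,\qquad\codim\overline Y=3-\alpha,\\
 K^X\cap W_1=K^Y\cap W_1.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $d_1(X)\le d_1(Y)$ and $d_2(Y)\le d_2(X)+k$,
\begin{align*}
 \dim\overline X&=d_2(X)-d_1(X)\ge\alpha,\\
 \dim\overline Y&=d_2(Y)-d_1(Y)\le\alpha+k.
\end{align*}
Thus $\overline X\ne0$ and $\overline Y\ne V$.  Invariance of $W_2$ gives $\nu(a)\overline X\subseteq\overline Y$, so the pair is a transfer pair and \eqref{eq:expanding} yields $k\ge n-3$.  If $k=n-3$, both displayed inequalities are equalities.  The first then gives $d_1(X)=d_1(Y)$.
\end{proof}

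A \emph{layer} of order $k$ is a triple $(X,C,H)$ of disjoint subsets of $Q$, with $|H|=k$, such that
\begin{equation*}
 (X,\,X\cup H)\quad\text{and}\quad(X\cup C,\,X\cup C\cup H)
\end{equation*}
are cuts.  We call them its lower and upper cuts and denote their indices by $\alpha^-$ and $\alpha^+$.  Two operations produce new layers.

\emph{Splitting.}  Number the strong components $C_1,\ldots,C_s$ of $\mu_C$ so that $\mu_C$ is block upper triangular.  Then the triples
\begin{equation*}
 (X\cup C_1\cup\cdots\cup C_{j-1},\,C_j,\,H),\qquad1\le j\le s,
\end{equation*}
are layers of order $k$.  The upper cut of each is the lower cut of the next.

\emph{Deletion.}  For $v\in C$, the triple $(X,C\setminus\{v\},H\cup\{v\})$ is a layer of order $k+1$.  The state $v$ is added to the second set of the lower cut and removed from the first set of the upper cut.  Hence the new indices satisfy
\begin{equation}\label{eq:deletion}
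 \alpha^-_{\rm new}\le\alpha^-,\qquad
 \alpha^+_{\rm new}\ge\alpha^+-1.
\end{equation}

\begin{lemma}[Thin layers]\label{lem:thin}
Let $(X,C,H)$ be a layer.  If $\mu_C$ is acyclic, then $\alpha^+\le\alpha^-$.  If $\mu_C$ is strongly connected and $\crk(\mu_C)=1$, then $\alpha^+\le\alpha^-+1$.
\end{lemma}

\begin{proof}
For the first assertion, splitting reduces to the case where $C=\{c\}$ has no loop.  Put $Y=X\cup H$ and suppose $\alpha^+>\alpha^-$.  Then
\begin{equation}\label{eq:thin}
 d_2(X\cup C)=d_2(X)+1,\qquad d_1(Y\cup C)=d_1(Y).
\end{equation}
The first equality provides $z\in K^{X\cup C}\cap W_2$ with $z_c\ne0$.  The two cut conditions and the absence of a loop give $\mu(a_0)z\in K^Y$.  Since $a_0$ acts as the identity on $V$, the vector $z-\mu(a_0)z$ lies in $K^{Y\cup C}\cap W_1$.  Its $c$-coordinate is nonzero, contrary to the second equality in \eqref{eq:thin}.

For the second assertion, delete a state that makes $C$ acyclic.  By \eqref{eq:deletion} and the first assertion,
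\begin{equation*}
 \alpha^+-1\le\alpha^+_{\rm new}\le\alpha^-_{\rm new}\le\alpha^-.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
If $\crk(\mu)\le n-2$, there is a layer of order $n-3$ with $\alpha^-=1$ and $\alpha^+=2$.
\end{lemma}

\begin{proof}
We construct, for $0\le k\le n-3$, a layer of order $k$ with
\begin{equation}\label{eq:descent}
 \alpha^-\le0,\quad\alpha^+\ge n-k,\quad\crk(\mu_C)\le n-2-k.
\end{equation}
For $k=0$, the layer $(\varnothing,Q,\varnothing)$ has $\alpha^-=0$ and $\alpha^+=n$.

Given \eqref{eq:descent} with $k\le n-4$, split the layer.  By Lemma~\ref{lem:gap}, every resulting cut has index at most $0$ or at least $n-k$.  One of the strong components therefore again satisfies \eqref{eq:descent}.  By Lemma~\ref{lem:thin} it contains a cycle, so it has a state whose deletion lowers its cycle rank.  Deleting that state and using \eqref{eq:deletion} gives \eqref{eq:descent} for $k+1$.

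At $k=n-3$, split once more.  Every component has cycle rank at most one.  The successive indices start at a value at most $0$ and end at a value at least $3$, and by Lemma~\ref{lem:thin} each step increases the index by at most one.  Some step therefore goes from $1$ to $2$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
Suppose that $\nu$ is expanding and $\crk(\mu)\le n-2$.  Then there are a set $C\subseteq Q$ and transfer pairs $(U_1,U_1')$ and $(U_2,U_2')$ with
\begin{equation}\label{eq:flags}
\begin{gathered}
 \dim U_i=i,\qquad\codim U_i'=3-i,\\
 U_2\cap U_1'=U_1.
\end{gathered}
\end{equation}
Moreover, for every $u\in U_2\setminus U_1$ and every letter $a$, the matrix $\mu_C(a)$ has an eigenvalue $\theta_a\in K$ such that
\begin{equation}\label{eq:eigenvalue}
 \nu(a)u-\theta_au\in U_1'.
\end{equation}
\end{theorem}

\begin{proof}
Take the layer $(X,C,H)$ of Lemma~\ref{lem:descent}.  Put $X_1=X$, $X_2=X\cup C$, and $Y_i=X_i\cup H$.  By Lemma~\ref{lem:gap}, the spaces $U_i:=\overline{X_i}$ and $U_i':=\overline{Y_i}$ form transfer pairs of the stated dimensions.

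Let $\rho:K^Q\to K^C$ be the coordinate projection.  Since $\mu(a)K^{X_1}\subseteq K^{Y_1}$ and $Y_1$ is disjoint from $C$,
\begin{equation}\label{eq:intertwine}
 \rho\mu(a)z=\mu_C(a)\rho z,\qquad z\in K^{X_2}.
\end{equation}
By \eqref{eq:tight} we may define
\begin{equation}\label{eq:Z}
 Z:=\rho(K^{X_2}\cap W_1)=\rho(K^{Y_2}\cap W_1).
\end{equation}
Each $\mu(a)$ maps $K^{X_2}\cap W_1$ into $K^{Y_2}\cap W_1$.  Hence $Z$ is invariant under $\mu_C$ by \eqref{eq:intertwine}.

The second description in \eqref{eq:Z} shows that $\rho$ induces a linear map
\begin{equation*}
 \psi:U_2'=\frac{K^{Y_2}\cap W_2}{K^{Y_2}\cap W_1}\longrightarrow K^C/Z.
\end{equation*}
A class is killed by $\psi$ exactly when it has a representative that vanishes on $C$, so $\ker\psi=U_1'$.  If a class in $U_2$ is killed by $\psi$, the first description in \eqref{eq:Z} lets us choose this representative in $K^{X_2}$, and hence in $K^{X_1}$.  Thus $U_2\cap U_1'=U_1$.

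Let $u\in U_2\setminus U_1$.  Counting dimensions gives $U_2'=U_1'\oplus Ku$.  Since $\nu(a)u\in U_2'$, there is $\theta_a\in K$ satisfying \eqref{eq:eigenvalue}.  Represent $u$ by $z\in K^{X_2}\cap W_2$.  Applying $\psi$ to \eqref{eq:eigenvalue} and using \eqref{eq:intertwine}, we obtain
\begin{equation*}
 \mu_C(a)\rho z\equiv\theta_a\rho z\pmod Z,\qquad\rho z\notin Z.
\end{equation*}
So $\theta_a$ is an eigenvalue of $\mu_C(a)$ on $K^C/Z$, and hence on $K^C$.
\end{proof}

\section{Encoding polynomial equations}\label{sec:encoding}

Let $\Eq$ consist of equations $p_l(\xi_1,\ldots,\xi_{2r})=0$ of degree at most two with integer coefficients, where $r\ge1$.  Put $d=2r+1$ and $n=3d$, and index the coordinates of $\Z^d$ by $0,\ldots,2r$.  We express $\Eq$ through bilinear conditions on a pair of vectors.  This device is familiar from hardness proofs for matrix rank problems \cite{BFS}; see also \cite{Shitov} for a Diophantine universality theorem for tensor rank.

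Choose integer $d\times d$ matrices $N_l$, not necessarily symmetric, with
\begin{equation*}
 x\tr N_lx=x_0^2\,p_l(x_1/x_0,\ldots,x_{2r}/x_0).
\end{equation*}
Let $E_{st}$ denote the matrix units, and let $\mathcal N$ consist of all $N_l$ and all $E_{st}-E_{ts}$ with $s<t$.  Define the signed permutation matrix $J$ by
\begin{equation*}
 Jx:=(x_0,\,x_2,-x_1,\,\ldots,\,x_{2r},-x_{2r-1})\tr.
\end{equation*}
It satisfies
\begin{equation}\label{eq:J}
 J\tr J=I,\qquad(Jx)\tr x=x_0^2.
\end{equation}

\begin{definition}[Series of a quadratic system]\label{def:series}
View $n\times n$ matrices as $3\times3$ arrays of $d\times d$ blocks.  The family $\nu$ has one letter for each of the following matrices:
\begin{enumerate}
\item the identity;
\item for $i\le j$ and all $s,t$, the matrix with $E_{st}$ in block $(i,j)$ and zeros elsewhere;
\item for $i>j$ and $N\in\mathcal N$, the matrix with $JN$ in block $(i,j)$ and zeros elsewhere.
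\end{enumerate}
Let $S_\Eq(w)$ be the top left entry of $\nu(w)$.
\end{definition}

Let $K$ be a field.  For nonzero $x\in K^d$ and $y=Jx$, define spaces of column vectors and of row vectors by
\begin{align*}
 U_1(x)&:=K(x,0,0),\\
 U_2(x)&:=U_1(x)+K(0,x,0),\\
 \Phi_2(x)&:=K(0,0,y\tr),\\
 \Phi_1(x)&:=\Phi_2(x)+K(0,y\tr,0).
\end{align*}

\begin{lemma}[Transfer pairs]\label{lem:pairs}
Let $(U,U')$ be a transfer pair of $\nu$ on $K^n$, and let $\Phi$ be the annihilator of $U'$.  There are $j\in\{1,2\}$ and a nonzero $x\in K^d$ with $x\tr N_lx=0$ for all $l$ such that
\begin{equation}\label{eq:pairs}
 U\subseteq U_j(x),\qquad\Phi\subseteq\Phi_j(x).
\end{equation}
In particular, $\nu$ is expanding, and the automaton of Definition~\ref{def:series} is minimal over $K$.
\end{lemma}

\begin{proof}
Both $U$ and $\Phi$ are nonzero, and $\Phi\nu(a)U=0$ for all $a$.  Let $j$ be the last block in which some vector of $U$ is nonzero, and $i$ the first block in which some vector of $\Phi$ is nonzero.  The letters of the second kind force $i>j$.

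Let $x$ be any nonzero block of a vector in $U$, and write any nonzero block of a vector in $\Phi$ as $(Jz)\tr$.  The latter block has the larger position, so the letters of the third kind and \eqref{eq:J} give
\begin{equation*}
 z\tr Nx=0,\qquad N\in\mathcal N.
\end{equation*}
The matrices $E_{st}-E_{ts}$ show that $z$ and $x$ are proportional, and then $x\tr N_lx=0$ for all $l$.  As both blocks were arbitrary, all these vectors lie on one line.  This proves \eqref{eq:pairs}.

It follows that $\dim U+\codim U'\le3$, which is \eqref{eq:expanding}.  Since $n>3$, there is no invariant subspace other than $0$ and $K^n$.  The initial and final vectors are nonzero, so the spaces \eqref{eq:W} of this automaton are $W_2=K^n$ and $W_1=0$.
\end{proof}

\begin{theorem}[Solvability criterion]\label{thm:criterion}
Let $R$ be an integrally closed domain.  Then $\sh_R(S_\Eq)\le n-2$ if and only if $\Eq$ has a solution in $R^{2r}$.
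\end{theorem}

\begin{proof}
Let $\xi\in R^{2r}$ be a solution.  Put $x=(1,\xi)$ and $y=Jx=(1,\eta)$, and set
\begin{equation*}
 B:=\begin{pmatrix}1&-\eta\tr\\ \xi&I\end{pmatrix}.
\end{equation*}
By \eqref{eq:J}, $\det B=y\tr x=1$ and $y\tr B=(1,0,\ldots,0)$.  Thus $B$ is invertible over $R$, its first column is $x$, and the first row of $B^{-1}$ is $y\tr$.  Change the basis by $B$ in each of the three blocks.  For $N\in\mathcal N$, the top left entry of $B^{-1}JNB$ is
\begin{equation*}
 y\tr JNx=x\tr Nx=0.
\end{equation*}
On the first states of the three blocks, all transition matrices are therefore upper triangular, so these states span a graph of cycle rank at most one.  There are $n-3$ other states.  Proposition~\ref{prop:eggan} gives $\sh_R(S_\Eq)\le n-2$.

Conversely, assume this inequality.  By Proposition~\ref{prop:eggan}, some $R$-automaton $(\lambda,\mu,\gamma)$ for $S_\Eq$ has $\crk(\mu)\le n-2$.  Regard it as an automaton over the fraction field $K$ of $R$.  By Lemma~\ref{lem:pairs} and the uniqueness of minimal automata, the family induced on the space $W_2/W_1$ of \eqref{eq:W} may be identified with $\nu$.  Theorem~\ref{thm:rigidity} therefore applies.

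Compare the dimensions in \eqref{eq:flags} with \eqref{eq:pairs}.  The second pair has $U_2=U_2(x)$ for some nonzero $x$ with $x\tr N_lx=0$ for all $l$.  The first pair has $j=1$, and the same $x$ serves because $U_1\subseteq U_2$.  Thus $U_1=U_1(x)$, and the annihilator of $U_1'$ is $\Phi_1(x)$.

Put $y=Jx$, $u=(0,x,0)$, and $\phi=(0,y\tr,0)$.  Since $u\in U_2\setminus U_1$, \eqref{eq:flags} gives $u\notin U_1'$.  Hence
\begin{equation*}
 \phi u=y\tr x=x_0^2\ne0.
\end{equation*}
For $1\le t\le2r$, let $a$ be the letter with $E_{0t}$ in block $(2,2)$.  Applying $\phi$ to \eqref{eq:eigenvalue} gives
\begin{equation}\label{eq:coordinate}
 \theta_a=\frac{\phi\nu(a)u}{\phi u}=\frac{y_0x_t}{x_0^2}=\frac{x_t}{x_0}.
\end{equation}
This element of $K$ is a root of the characteristic polynomial of $\mu_C(a)$, which is monic with coefficients in $R$.  Since $R$ is integrally closed, $x_t/x_0\in R$.  These $2r$ elements solve $\Eq$.
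\end{proof}

\begin{example}[An obstruction that no field detects]\label{ex:local}
Let $\Eq$ be the single equation $(2\xi_1-1)(3\xi_1-1)=0$, with an unused unknown $\xi_2$.  Then $n=9$.  The equation has a solution in every field and in every ring of $p$-adic integers, but none in $\Z$.  Hence $S_\Eq$ has star height at most $7$ over all the former rings, while $\sh_\Z(S_\Eq)\ge8$.
\end{example}

\section{Nonnegative weights}\label{sec:positive}

An instance of the infinite Post correspondence problem is a pair of nonerasing morphisms $g_1,g_2:\Sigma^*\to\{0,1\}^*$.  A solution is an infinite word $\omega$ with $g_1(\omega)=g_2(\omega)$.  Existence of a solution is undecidable \cite{Ruohonen}; see also \cite{BlondelCanterini}.  Fix an instance.  Our first step is the usual translation of correspondence problems into isolation questions for probabilistic automata \cite{BMT,BlondelCanterini}.

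Let $f_i(w)\in[0,1/2]$ be the number with ternary expansion $0.g_i(w)$.  Consider a three-state chain that starts in a running state.  On reading $a$ in that state, it remains there with probability $3^{-|g_i(a)|}$, accepts with probability $f_i(a)$, and otherwise rejects.  The accepting and rejecting states are absorbing.  After reading $w$, the chain has accepted with probability $f_i(w)$.

Run two copies for $g_1$ and two for $g_2$, all independently.  The product chain has no cycles other than loops, and its transition probabilities lie in $b^{-1}\N$ for a computable power $b$ of $3$.  Call a product state absorbed if all four components are.  After reading $w$, the state is unabsorbed with probability at most $4\cdot3^{-|w|}$.  For an integer-valued function $\kappa$ on the product states, let $E_\kappa(w)$ be its expectation after reading $w$, and put
\begin{equation}\label{eq:bracket}
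 [\kappa]:=\sum_{w\in\Sigma^*}b^{|w|}E_\kappa(w)\,w.
\end{equation}

\begin{lemma}[Positive presentation]\label{lem:positive}
If $\kappa\ge0$, or if $\inf_wE_\kappa(w)>0$, then $[\kappa]\in\Rat_1(\N)$.
\end{lemma}

\begin{proof}
Suppose $\kappa\ge0$.  Multiplying the transition probabilities by $b$ and using $\kappa$ as the final vector gives an $\N$-automaton of cycle rank one.  The same holds for the series $[\kappa]_q$ obtained by starting the chain in any state $q$.

In the second case put $M=\max|\kappa|$, and choose $t$ with $8M3^{-t}\le\inf_wE_\kappa(w)$.  For $|u|=t$, let $\pi_u$ be the distribution after reading $u$, and put
\begin{equation*}
 c_u:=\sum_{q\text{ absorbed}}\pi_u(q)\kappa(q)
 -M\sum_{q\text{ unabsorbed}}\pi_u(q).
\end{equation*}
Then $c_u\ge E_\kappa(u)-8M3^{-t}\ge0$.  The part of $[\kappa]$ supported on words with prefix $u$ equals
\begin{equation*}
 u\Bigl(b^tc_u[1]+\sum_{q\text{ unabsorbed}}b^t\pi_u(q)[\kappa+M]_q\Bigr).
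\end{equation*}
The numbers $b^tc_u$ and $b^t\pi_u(q)$ belong to $\N$, so this series lies in $\Rat_1(\N)$ by the first case.  The words shorter than $t$ contribute a polynomial over $\N$.
\end{proof}

Let $I_i,I_i'$ be the acceptance indicators of the two copies for $g_i$, and let $I_0$ indicate that the first copy for $g_1$ is running.  From now on take
\begin{equation*}
 \kappa:=(I_1-I_2)(I_1'-I_2')+I_0\le2.
\end{equation*}
By independence, $E:=E_\kappa$ satisfies
\begin{equation}\label{eq:E}
 E(w)=\bigl(f_1(w)-f_2(w)\bigr)^2+3^{-|g_1(w)|}.
\end{equation}

\begin{lemma}[Isolation]\label{lem:isolation}
The instance has a solution if and only if $\inf_wE(w)=0$.
\end{lemma}

\begin{proof}
Along the prefixes of a solution, both terms in \eqref{eq:E} tend to zero.  Conversely, $E(w_j)\to0$ forces $|w_j|\to\infty$, and a subsequence converges letter by letter to an infinite word $\omega$.  The infinite expansions $0.g_1(\omega)$ and $0.g_2(\omega)$ then have the same value.  Infinite ternary expansions with digits $0$ and $1$ are unique, so $\omega$ is a solution.
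\end{proof}

We turn isolation into boundedness by repeating the experiment, in the manner of \cite{BlondelTsitsiklis}.  With a new letter $\sep$, define
\begin{equation}\label{eq:rounds}
\begin{aligned}
 P_0&:=[2]\,\sep,&F_0&:=[2-\kappa]\,\sep,\\
 P&:=P_0^*,&F&:=F_0^*F_0^*.
\end{aligned}
\end{equation}
By the first case of Lemma~\ref{lem:positive}, both $P$ and $F$ lie in $\Rat_2(\N)$, and $\N$-automata for them can be computed from the instance.

\begin{lemma}[Domination alternative]\label{lem:alternative}
If the instance has a solution, then $F(u)/P(u)$ is unbounded on the support of $P$.  Otherwise $cP-F\in\Rat_2(\N)$ for some integer $c\ge1$.
\end{lemma}

\begin{proof}
For $u=(w\sep)^j$,
\begin{equation*}
 F(u)/P(u)=(j+1)\bigl(1-E(w)/2\bigr)^j.
\end{equation*}
Together with Lemma~\ref{lem:isolation}, this proves the first assertion.

If there is no solution, choose $c\ge1$ with $(c+1)\inf_wE(w)>2$.  By the second case of Lemma~\ref{lem:positive}, both
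\begin{align*}
 D&:=P_0-F_0=[\kappa]\,\sep,\\
 cD-F_0&=[(c+1)\kappa-2]\,\sep
\end{align*}
lie in $\Rat_1(\N)$.  The identity $(1-F_0)P=1+DP$ gives $P=F_0^*+F_0^*DP$.  Therefore
\begin{align*}
 cP-F&=F_0^*\bigl(c-1+cDP-F_0F_0^*\bigr)\\
 &=F_0^*\bigl((c-1)+(cD-F_0)P+F_0F_0^*DP\bigr),
\end{align*}
and the last expression belongs to $\Rat_2(\N)$.
\end{proof}

We next attach a language of large star height.  Let $m\ge2$ be a power of two, and let $\Delta$ be the elementary abelian group of order $m$, regarded as a new alphabet.  Let $L\subseteq\Delta^*$ consist of the words whose letters sum to zero.  With one more letter $\#$, set
\begin{equation}\label{eq:S-positive}
\begin{gathered}
 T:=m\sum_{v\in L}v,\qquad G:=\sum_{v\in\Delta^*}|v|\,v,\\
 S:=P\,\#\,G+F\,\#\,T.
\end{gathered}
\end{equation}
Write $a_1,\ldots,a_\ell$ for all the letters now in use, and let
\begin{equation*}
 \sigma(a_i):=\mathtt x^i\mathtt y^{\ell+1-i}.
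\end{equation*}
The morphism $\sigma$ is injective, and all letters have images of the same length.  It extends to series by substitution.

We use two theorems of McNaughton \cite{McNaughton67,McNaughton69}, in the form recalled in \cite{GruberHolzer}.  First, $\sigma$ preserves the star height of regular languages.  Second, if the minimal trim deterministic automaton of a language has one final state and remains deterministic when reversed, then its cycle rank is the star height of the language.  The minimal automaton of $L$ has these properties, and its graph is the complete digraph with loops on $\Delta$.  Thus $\sigma(L)$ has star height $m$.  By Eggan's theorem, every nondeterministic automaton for $\sigma(L)$ has cycle rank at least $m$.

\begin{theorem}[Height gap]\label{thm:gap}
If the instance has no solution, then $\sh_\N(\sigma S)\le2$.  If it has a solution, then $\sh_{\Rp}(\sigma S)\ge m$.
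\end{theorem}

\begin{proof}
Suppose there is no solution.  Take $c$ from Lemma~\ref{lem:alternative} and put $t=cm$.  For $|v|\ge t$,
\begin{equation}\label{eq:absorb}
\begin{aligned}
 S(u\#v)={}&F(u)\bigl(T(v)+m\bigr)+m(cP-F)(u)\\
 &+P(u)\bigl(|v|-t\bigr).
\end{aligned}
\end{equation}
Write $\delta$ for the sum of the letters of $\Delta$, as a polynomial, so that $G=\delta^*\delta\delta^*$.  The last two terms of \eqref{eq:absorb} give the series
\begin{equation*}
 m(cP-F)\,\#\,\delta^t\delta^*+P\,\#\,\delta^tG\in\Rat_2(\N).
\end{equation*}
For the first term, let $\chi$ range over the $m$ characters of $\Delta$, extended multiplicatively to words.  They take the values $\pm1$, and orthogonality gives
\begin{equation*}
 T(v'v'')+m=\sum_\chi\bigl(1+\chi(v')\chi(v'')\bigr).
\end{equation*}
For fixed $\chi$ and a fixed word $v'$ of length $t$, the summand is recognized, as a series in $v''$, by a two-state $\N$-automaton.  Hence the first term of \eqref{eq:absorb} also gives an element of $\Rat_2(\N)$.  Each of the finitely many words $v$ with $|v|<t$ contributes $(|v|P+T(v)F)\#v$.  Thus $S\in\Rat_2(\N)$, and substitution gives $\sigma S\in\Rat_2(\N)$.

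Now suppose there is a solution, and let $(\lambda,\mu,\gamma)$ be any $\Rp$-automaton for $\sigma S$.  Let $S_q$ be the series recognized from state $q$.  By Lemma~\ref{lem:alternative}, there are words $u_j$ over $\Sigma\cup\{\sep\}$ with $F(u_j)>0$ and $P(u_j)/F(u_j)\to0$.  The nonnegative row vectors
\begin{equation*}
 \lambda_j:=\lambda\mu\bigl(\sigma(u_j\#)\bigr)/F(u_j)
\end{equation*}
satisfy
\begin{equation*}
 \sum_q\lambda_j(q)S_q=\sigma T+\frac{P(u_j)}{F(u_j)}\,\sigma G.
\end{equation*}
If $S_q\ne0$, evaluation at a word in its support shows that $\lambda_j(q)$ is bounded in $j$.  Passing to a subsequence, we obtain $\sigma T=\sum_q\lambda_\infty(q)S_q$ for a nonnegative vector $\lambda_\infty$.  There is no cancellation among nonnegative weights.  Forgetting the weights of $(\lambda_\infty,\mu,\gamma)$ therefore gives a nondeterministic automaton for $\sigma(L)$.  Hence $\crk(\mu)\ge m$, and Proposition~\ref{prop:eggan} completes the proof.
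\end{proof}

\begin{remark}[Approximation]
The number $m$ may be any power of two.  Star height over $\N$ therefore cannot be computed even up to a constant factor.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

For (i), introduce an unknown for each intermediate product in $\Eq$, and add unused unknowns so that their total number is even and positive.  This takes polynomial time and yields a system of degree at most two that is solvable in exactly the same rings.  The automaton of Definition~\ref{def:series} has $3d$ states and $1+6d^2+3|\mathcal N|$ letters.  Theorem~\ref{thm:criterion} gives \eqref{eq:main} with $k=3d-2$.

For (ii), the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich} provides one integer polynomial $p(\tau,\xi)$ for which it is undecidable, given $t\in\N$, whether $p(t,\xi)=0$ has an integer solution.  Apply (i) to the system consisting of $p(\tau,\xi)=0$ and $\tau=t$.  The numbers of unknowns and equations in the resulting quadratic system do not depend on $t$.  The same is then true of the alphabet, the number of states, and $k$.

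For (iii), part (i) reduces $\HTP(K)$ to $\SH(K)$.  In the other direction, minimize the given automaton over the prime field of $K$, which takes polynomial time \cite{Kiefer}.  The result $(\lambda,\nu,\gamma)$, with $n$ states, remains minimal over $K$.  The property that a digraph has cycle rank at most $k$ is in NP, since the vertices deleted in Definition~\ref{def:cycle-rank} form a certificate.  By the Cook--Levin theorem, we can compute in polynomial time a 3-CNF formula in auxiliary variables and edge variables $\varepsilon_{ij}$, $1\le i,j\le n$, whose satisfying assignments project onto exactly these digraphs.

Represent each Boolean variable $z$ by the equation $z^2=z$, and each clause by the vanishing of a product of three linear factors.  Add two $n\times n$ matrices $B,B'$ of unknowns and the equations
\begin{equation*}
 B'B=I,\qquad(1-\varepsilon_{ij})\bigl(B'\nu(a)B\bigr)_{ij}=0
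\end{equation*}
for all $a,i,j$, clearing denominators in characteristic zero.  By Proposition~\ref{prop:BR} and the monotonicity of cycle rank, this system has a solution in $K$ exactly when the series has $\sh_K\le k$.

For (iv), choose a power of two $m>k$.  An $\N$-automaton for the two-letter series $\sigma S$ of Section~\ref{sec:positive} is computable from $(g_1,g_2)$, and
\begin{equation*}
 \sh_{\Rp}(\sigma S)\le\sh_R(\sigma S)\le\sh_\N(\sigma S).
\end{equation*}
By Theorem~\ref{thm:gap}, $\sh_R(\sigma S)\le k$ holds exactly when the instance has no solution, and this condition is undecidable.

\section{Discussion}\label{sec:discussion}

The two undecidability proofs rest on different features of an optimal automaton.  Over $\Z$, it must contain the coordinates of a solution among the eigenvalues of a subautomaton, however many states it has.  With nonnegative weights, its graph must also support the limits of normalized residual series.  The second obstruction persists over $\Rp$, although the problem over $\mathbb R$ is decidable.

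The fixed threshold and alphabet in Theorem~\ref{thm:main}(ii) come from a universal Diophantine equation and are large.  We do not determine the least undecidable threshold over $\Z$, nor whether two letters suffice there.  Over $\N$, height zero means finite support and is decidable, so $k=1$ is the only threshold left open.  The one-letter problem studied in \cite{Bassino} is a special case of it.

\appendices

\section{The Eggan correspondence}\label{app:eggan}

\begin{proof}[Proof of Proposition~\ref{prop:eggan}]
Put $M=\sum_a\mu(a)a$, so that $S=\lambda M^*\gamma$.  We show by induction on $|Q|$ that the entries of $M^*$ lie in $\Rat_k(R)$, where $k=\crk(\mu)$.  This is clear for $|Q|\le1$.  If the graph is not strongly connected, then $M$ is block triangular and
\begin{equation*}
 \begin{pmatrix}M_1&N\\0&M_2\end{pmatrix}^{\!*}
 =\begin{pmatrix}M_1^*&M_1^*NM_2^*\\0&M_2^*\end{pmatrix}.
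\end{equation*}
Otherwise, list first a state whose deletion lowers the cycle rank, and write
\begin{equation*}
 M=\begin{pmatrix}e&f\\g&M_2\end{pmatrix},\qquad s:=(e+fM_2^*g)^*.
\end{equation*}
The entries of $M_2^*$ lie in $\Rat_{k-1}(R)$, so $s\in\Rat_k(R)$.  Decomposing paths at the first state gives
\begin{equation*}
 M^*=\begin{pmatrix}s&sfM_2^*\\M_2^*gs&M_2^*+M_2^*gsfM_2^*\end{pmatrix}.
\end{equation*}

Conversely, polynomials have acyclic automata, and sums are recognized by disjoint unions.  The product of the series of $(\lambda_i,\mu_i,\gamma_i)$, $i=1,2$, is recognized by the matrices
\begin{equation*}
 \begin{pmatrix}\mu_1(a)&\gamma_1\lambda_2\mu_2(a)\\0&\mu_2(a)\end{pmatrix},
\end{equation*}
with initial vector $(\lambda_1,0)$ and final vector $(\gamma_1\lambda_2\gamma_2,\gamma_2)$.  In both constructions, the cycle rank is the larger of the two given ones.  If $(\lambda,\mu,\gamma)$ recognizes a proper series $S$, add one state and use the matrices
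\begin{equation*}
 \begin{pmatrix}\lambda\mu(a)\gamma&\lambda\mu(a)\\ \mu(a)\gamma&\mu(a)\end{pmatrix}.
\end{equation*}
The series of first returns to the new state is $S$.  With that state as the only initial and final state, the automaton recognizes $S^*$, and its cycle rank is at most $\crk(\mu)+1$.
\end{proof}

\section{Passage to a minimal automaton}\label{app:minimal}

\begin{lemma}[Compression]\label{lem:compression}
Let $\mu$ be a family of matrices on $K^Q$, let $U\subseteq K^Q$ be any subspace, and let $\pi:K^Q\to K^Q/U$ be the quotient map.  There is $I\subseteq Q$ such that $(\pi e_i)_{i\in I}$ is a basis of $K^Q/U$ and the matrices $\mu'(a)$ defined by
\begin{equation*}
 \pi\mu(a)e_j=\sum_{i\in I}\mu'(a)_{ij}\,\pi e_i,\qquad j\in I,
\end{equation*}
satisfy $\crk(\mu')\le\crk(\mu)$.
\end{lemma}

\begin{proof}
We use induction on $|Q|$, the case $|Q|\le1$ being clear.  For a partition $Q=Q_1\cup Q_2$, put $U_1=U\cap K^{Q_1}$ and let $U_2$ be the projection of $U$ to $K^{Q_2}$.  The sequence
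\begin{equation*}
 0\to K^{Q_1}/U_1\to K^Q/U\to K^{Q_2}/U_2\to0
\end{equation*}
is exact.  Apply the induction hypothesis to $(\mu_{Q_i},U_i)$, obtaining $I_i$ and $\mu_i'$, and put $I=I_1\cup I_2$.  By exactness, $I$ indexes a basis and $\mu'_{I_2}=\mu_2'$.

If the graph of $\mu$ is not strongly connected, choose the partition into nonempty parts with $K^{Q_1}$ invariant.  Then $\mu'$ is block triangular with diagonal blocks $\mu_1'$ and $\mu_2'$.  Otherwise, let $Q_1$ consist of one state whose deletion lowers the cycle rank.  Then $\crk(\mu')\le1+\crk(\mu_2')\le\crk(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BR}]
Proposition~\ref{prop:eggan} shows that the left side of \eqref{eq:BR} is at most the right side.  It also provides an automaton with $\crk(\mu)=\sh_K(S)$.  Form its spaces \eqref{eq:W}.  Apply Lemma~\ref{lem:compression} to the transposed matrices and the annihilator of $W_2$.  Taking the dual basis gives a basis of $W_2$ in which the restricted family has cycle rank at most $\crk(\mu)$.  A second application, to this family and $W_1$, gives such a basis of $W_2/W_1$.  Uniqueness of the minimal automaton proves the reverse inequality.
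\end{proof}

\section*{Use of Artificial Intelligence}
The proofs and the text were produced by an AI system and have not been independently refereed.

\end{document}
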